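# Three-loop logarithms in the determination of $l_1$ and $l_2$ from low-energy $\pi\pi$ scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relations between the parameters of the $\pi\pi$ amplitude and the chiral low-energy constants are extended from two to three loops, keeping all terms in which every loop supplies a chiral logarithm $L$. The $L^3$ terms were known. The terms $l_iL^2$ and $l_il_jL$, and those linear in $L$ and in the $O(p^6)$ constants, are obtained here in closed form. For standard input they move $\bar l_2$ by $-0.08$, to $\bar l_2\simeq4.2$ or $l_2^r(M_\rho)\simeq1.7\times10^{-3}$, and $\bar l_1$ by about $+1$, which exceeds its quoted error. The coefficients are exact. The numerical shifts are estimates, since terms with fewer logarithms are not calculated.

---

**1.** The constants $l_1$ and $l_2$ of the chiral Lagrangian [1] are best determined by matching the two-loop $\pi\pi$ amplitude [2,3] to Roy equations. Girlanda, Knecht, Moussallam and Stern [4] obtained in this way $\bar l_1=-0.37\pm0.95\pm1.71$ and $\bar l_2=4.17\pm0.19\pm0.43$. They traced the large change from the one-loop value of $l_2$ to the double logarithms found by Colangelo [5]. The reference values today are those of Colangelo, Gasser and Leutwyler [6],

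$$\bar l_1=-0.4\pm0.6,\qquad \bar l_2=4.3\pm0.1 . \tag{1}$$

The same matching at one loop gives $-1.8$ and $5.4$. The last calculated order thus changes $\bar l_2$ by about ten times its error, which makes the next order worth knowing. Fits to threshold parameters also suggest that higher orders are visible [7]. The most recent repetition of the matching [8] is still a two-loop analysis.

Beyond two loops, the pure leading logarithms of the massive amplitude are known [9], and $M_\pi$ and $F_\pi$ are known completely to three loops [10]. Leading logarithms alone cannot correct Eq. (1), because $l_i^r$ and $L$ are of comparable size. One needs the three-loop counterpart of the combinations $k_i=(4l_i^r-\gamma_iL)L$ of Ref. [5]. This letter supplies it for the whole amplitude. To our knowledge it has not been calculated before.

**2.** We work in the isospin limit, drop the superscript $r$, and write

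$$m=M_\pi^2,\qquad \xi=\frac{M_\pi^2}{F_\pi^2},\qquad \tau=-L=\frac1{16\pi^2}\log\frac{\mu^2}{M_\pi^2}.$$

Give weight 1 to $\tau$ and to the $l_i$, weight 2 to the $O(p^6)$ constants, and weight 3 to the $O(p^8)$ constants. A graph has at most as many logarithms as loops. At fixed $s/m$ and $t/m$, the $O(p^{2n+2})$ amplitude therefore has weight at most $n$. We calculate its part of maximal weight.

The method is the standard renormalization group argument [11]. The part of maximal weight is scale independent if the couplings run with their one-loop equations. At the scale $M_\pi$ it receives no contribution from loops. It is therefore the tree amplitude, with couplings evolved from $\mu$ down to $M_\pi$ at one loop. A dot will denote the derivative along this flow, $-16\pi^2\,d/d\log\mu^2$. For instance,

$$(\dot l_1,\dot l_2,\dot l_3,\dot l_4)=(\tfrac16,\tfrac13,-\tfrac14,1).$$

With $x=s-2m$ and $S=(t-2m)^2+(u-2m)^2$, the tree amplitude through $O(p^8)$ is

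$$A=\frac{X_0m+X_1(s-m)}{F_\pi^2}+\frac{X_2x^2+X_3S}{F_\pi^4}+\frac{X_4s^3+X_5sS}{F_\pi^6}+\frac{X_6s^4+X_7P_7+X_8P_8}{F_\pi^8}, \tag{2}$$

where $P_7=t^4+u^4$ and $P_8=t^3(s-u)+u^3(s-t)$. The parameters used in Ref. [4] are

$$\begin{aligned}
&\alpha=X_1+3X_0, &&\beta=X_1+12\xi^2\lambda_3, &&\lambda_1=X_2+6\xi\lambda_3,\\
&\lambda_2=X_3, &&\lambda_3=X_4+\tfrac13X_5, &&\lambda_4=-\tfrac23X_5 .
\end{aligned} \tag{3}$$

At $O(p^8)$ their meaning depends on the choice of the three quartic polynomials. Ours are those with which the subtracted $S$- and $P$-wave integrals of Ref. [6] begin. The first six terms of Eq. (2) then correspond to the subtraction polynomial used there.

**3.** Expand the parameters in $\xi$, with coefficients evaluated at the end of the flow:

$$\begin{aligned}
&X_0=2l_3\xi+q_0\xi^2+\theta_0\xi^3, && X_1=1+2l_4\xi+q_1\xi^2+\theta_1\xi^3,\\
&X_2=2l_1+q_2\xi+\theta_2\xi^2, && X_3=l_2+q_3\xi+\theta_3\xi^2,\\
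&X_{4,5}=q_{4,5}+\theta_{4,5}\,\xi, && X_{6,7,8}=\theta_{6,7,8}.
\end{aligned} \tag{4}$$

The initial values of the $q_i$ at the scale $\mu$ follow from Eqs. (4)–(9) of Ref. [4]:

$$\begin{aligned}
&q_0=r_1+r_2+8l_3(l_4-l_3), && q_1=r_2+4r_3-4r_4-4l_3l_4+5l_4^2,\\
&q_2=r_3-r_4+8l_1l_4, && q_3=2r_4+4l_2l_4,\\
&q_4=r_5-r_6, && q_5=2r_6 .
\end{aligned} \tag{5}$$

Our result is

$$\theta_i=\theta_i(0)+\theta_i'\,\tau+\tfrac12\theta_i''\,\tau^2+\tfrac16\theta_i'''\,\tau^3 , \tag{6}$$

with all constants on the right taken at the scale $\mu$. The $\theta_i(0)$ are $O(p^8)$ constants, and $\theta_i''$ and $\theta_i'''$ are listed in Table 1.

| $i$ | $l_1$ | $l_2$ | $l_3$ | $l_4$ | $\theta_i'''$ |
|---|---|---|---|---|---|
| 0 | 5062/45 | 27254/135 | 1321/9 | 113/3 | 140963/1620 |
| 1 | 20804/45 | 7738/135 | 580/3 | −191/3 | −6416/405 |
| 2 | 841/9 | −1448/15 | 130/9 | −58 | −10559/135 |
| 3 | −2039/45 | −4337/90 | 80/9 | 76/3 | −68/135 |
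| 4 | −2839/36 | −41219/1080 | 0 | 35/3 | −11501/810 |
| 5 | 2251/60 | 5263/72 | 0 | 5 | 9617/270 |
| 6 | 137/10 | 4739/540 | 0 | 0 | 4219/810 |
| 7 | 49/20 | 3883/1080 | 0 | 0 | 2603/1620 |
| 8 | 17/20 | 851/1080 | 0 | 0 | 131/324 |

**Table 1**: *Coefficients of $l_1,\dots,l_4$ in $\theta_i''$, and the numbers $\theta_i'''$.*

All the $\theta_i'$ follow by expanding Eq. (27) below. The two that are needed to determine $l_1$ and $l_2$ read

$$\begin{aligned}
\theta_2'={}&\tfrac23q_1-\tfrac{21}2q_2-\tfrac{68}3q_3-\tfrac{251}5q_4-\tfrac{533}{15}q_5+\tfrac1{15}(5012l_1^2+4704l_1l_2+908l_2^2)\\
&+\tfrac13(68l_1+36l_2)l_3-\tfrac13(168l_1+136l_2-4l_4)l_4+R_2,
\end{aligned}\tag{7}$$

$$\begin{aligned}
\theta_3'={}&\tfrac23(q_1+q_2)+\tfrac{47}6q_3+\tfrac{34}5q_4-\tfrac{128}{15}q_5-\tfrac1{15}(136l_1^2+352l_1l_2+469l_2^2)\\
&+\tfrac83(l_1+2l_2)l_3+\tfrac13(8l_1+26l_2+4l_4)l_4+R_3,
\end{aligned}\tag{8}$$

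with

$$\begin{aligned}
R_2&=\tfrac32(r_3-r_4)+6(r_5-r_6)-24d_1-8d_2-\tfrac32d_3,\\
R_3&=3r_4-5d_2-\tfrac{27}4d_3 .
\end{aligned} \tag{9}$$

Here $d_1,d_2,d_3$ are the three six-pion couplings of $O(p^6)$ that survive in the chiral limit. They are defined in Eq. (10).

Three remarks help in reading these formulae. *i)* The $\tau^2$ and $\tau^3$ terms contain no constants beyond $l_1,\dots,l_4$. *ii)* In the $\tau$ terms, $O(p^6)$ constants other than $r_1,\dots,r_6$ occur only for $i\le3$. *iii)* With $l_i=O(N_c)$ and $r_i=O(N_c^2)$, Eq. (6) gives the coefficient of each power of $L$ at leading order in $1/N_c$.

**4.** The derivation begins with the flow of the $O(p^6)$ Lagrangian. Its six-pion vertices are needed, since they enter the $O(p^8)$ amplitude through tadpoles. This flow is contained, in another basis, in Ref. [12]. We rederive it in a form suited to the next step.

Let $\Phi$ be the unit $O(4)$ vector of Ref. [1], and take $F=1$ in the chiral limit. Define

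$$u_\mu=\partial_\mu\Phi,\qquad g_{\mu\nu}=u_\mu\!\cdot u_\nu,\qquad \rho=1-\Phi^0,\qquad \sigma=m\Phi^0 .$$

Let $g,g_2,g_3$ be the traces of the first three powers of $g_{\mu\nu}$, and put $B_1=(\partial_\lambda g)^2$ and $B_2=(\partial_\lambda g_{\mu\nu})^2$. For constant quark masses, field redefinitions bring the Lagrangian through $O(p^6)$ to the form

$$\begin{aligned}
{\cal L}={}&w^{-1}\left\{\tfrac12g-m\rho+\kappa\rho^2+a_1g^2+a_2g_2+b_1B_1+b_2B_2\right\}\\
&+d_1g^3+d_2gg_2+d_3g_3+m\rho(d_4g^2+d_5g_2)+d_6m^2\rho^2g+d_7m^3\rho^3 .
\end{aligned}\tag{10}$$

At lowest order $w=1$, $\kappa=l_3m^2$ and $a_i=l_i$. All couplings run, including the tree-level squared mass $m$.

The operators $(\rho^2,\rho g,g^2,g_2,B_1,B_2)$ have the amplitudes $(2,-2x,2x^2,S,2sx^2,sS)$. Hence

$$A=w(s-m)+A_0+A_1x^2+A_2S+A_3sx^2+A_4sS, \tag{11}$$

with $(A_0,\dots,A_4)=w(2\kappa,2a_1,a_2,2b_1,b_2)$.

Write the coefficient of the one-loop logarithm as $\dot{\cal L}=\tfrac12\zeta g-\nu\rho+{\cal R}$, where ${\cal R}$ is at least quartic in the pion field. Rescaling the field gives

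$$\begin{aligned}
\dot m&=w(\nu-\zeta m),\\
\dot A&=\dot m\,\partial_mA-w\zeta\,[2A-w(s-m)]+w^2A[{\cal R}] ,
\end{aligned} \tag{12}$$

where $\partial_m$ acts on Eq. (11) at fixed $s$ and $S$.

To find $\dot{\cal L}$, expand along geodesics with tangent vector $\varphi$, and put $\varphi_\mu=\nabla_\mu\varphi$. The terms of first and second order in $g_{\mu\nu}$ are

$$\begin{aligned}
\delta_1g_{\mu\nu}&=u_\mu\!\cdot\varphi_\nu+u_\nu\!\cdot\varphi_\mu,\\
\delta_2g_{\mu\nu}&=\varphi_\mu\!\cdot\varphi_\nu-g_{\mu\nu}\varphi^2+(u_\mu\!\cdot\varphi)(u_\nu\!\cdot\varphi).
\end{aligned}$$

The fluctuation operator is $\nabla^2+E$. Its ingredients are the $3\times3$ matrices

$$Q=u_\mu u^{\mu T},\quad E=g+\sigma-Q,\quad \Omega_{\mu\nu}=[\nabla_\mu,\nabla_\nu]=u_\mu u_\nu^T-u_\nu u_\mu^T,\quad J_\nu=\nabla^\mu\Omega_{\mu\nu}.$$

The heat-kernel coincidence limits [13] give the logarithmic parts of the contractions. These are $\langle\varphi\varphi^T\rangle=-E$ and

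$$\begin{aligned}
W_{\mu\nu}\equiv\langle\varphi_\mu\varphi_\nu^T\rangle={}&-\tfrac12\eta_{\mu\nu}\left(\tfrac12E^2+\tfrac1{12}\Omega^2+\tfrac16\nabla^2E\right)-\tfrac16\nabla_{(\mu}\nabla_{\nu)}E\\
&+\tfrac16\Omega_{(\mu|\alpha|}\Omega_{\nu)}{}^{\alpha}-\tfrac14\{\Omega_{\mu\nu},E\}-\tfrac1{12}(\nabla_\mu J_\nu-\nabla_\nu J_\mu).
\end{aligned}\tag{13}$$

Through $O(p^6)$ one has $\dot{\cal L}=\Lambda+a_1O_1+a_2O_2+\kappa O_3$. The first term is the familiar

$$\Lambda=\tfrac16g^2+\tfrac13g_2+\sigma g+\tfrac34\sigma^2 .$$

The $O_i$ are the contracted second-order parts of $g^2$, $g_2$ and $\rho^2$. In particular,

$$O_1=2gT^\mu_\mu+4(U_S+U_A),\qquad O_2=2g^{\mu\nu}T_{\mu\nu}+2(U_T+U_S-U_A).$$

Here $U_S$ and $U_A$ are the contributions to $u^\mu\!\cdot W_{\mu\nu}u^\nu$ from the parts of $W_{\mu\nu}$ symmetric and antisymmetric in $\mu\nu$. Further, $U_T={\rm tr}\,QW^\mu_\mu$ and

$$T_{\mu\nu}=\langle\delta_2g_{\mu\nu}\rangle=-\eta_{\mu\nu}\Lambda-\tfrac1{12}(\eta_{\mu\nu}\Box+2\partial_\mu\partial_\nu)(2g+3\sigma)+\tfrac43g_{\mu\alpha}g^\alpha_\nu+(\tfrac23g+2\sigma)g_{\mu\nu}.$$

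These expressions are reduced with the identities

$$\begin{aligned}
&\Box\sigma=m^2-\sigma^2-\sigma g, &&\partial^\mu g_{\mu\nu}=\partial_\nu(\sigma+\tfrac12g),\\
&\nabla^2u_\mu=-Eu_\mu, &&2u_\lambda\!\cdot\nabla_\mu u_\nu=\partial_\mu g_{\nu\lambda}+\partial_\nu g_{\mu\lambda}-\partial_\lambda g_{\mu\nu}.
\end{aligned}$$

The first three use the lowest-order equation of motion. With $Y=(\partial\sigma)^2$, and up to total derivatives, they imply

$$\begin{aligned}
K\equiv{\rm tr}\,Q\nabla^2E&=-\tfrac34B_1-\tfrac32B_2+Y+2(g+\sigma)g_2-2g_3,\\
u^\mu\!\cdot(\nabla_{(\mu}\nabla_{\nu)}E)u^\nu&=\tfrac12K+g\Box\sigma-2Y+\sigma g_2,\\
{\rm tr}\,J^2&=\tfrac14B_1+\tfrac12B_2-Y+g\Box\sigma+2\sigma(g_2-g^2)-2gg_2+2g_3 .
\end{aligned}\tag{14}$$

The remaining terms are algebraic:

$$\Omega^2=2Q^2-2gQ,\qquad u^\mu\!\cdot\Omega_{(\mu|\alpha|}\Omega_{\nu)}{}^\alpha u^\nu=\tfrac12(gg_2-g^3).$$

Equation (13) also gives $U_T=-{\rm tr}\,QE^2-\tfrac12K$ and $U_A=\tfrac14{\rm tr}\,E\Omega^2-\tfrac1{12}{\rm tr}\,J^2$. Collecting terms,

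$$\begin{aligned}
O_1={}&\tfrac{29}{12}B_1+\tfrac56B_2-\tfrac{10}3g^3+6gg_2-\tfrac83g_3-\sigma(\tfrac{10}3g^2-\tfrac43g_2)-(3\sigma^2+4m^2)g+Y,\\
O_2={}&\tfrac{41}{24}B_1+\tfrac{25}{12}B_2-2g^3+gg_2+4g_3-\sigma(\tfrac92g^2-\tfrac{16}3g_2)-\tfrac16(13\sigma^2+11m^2)g+\tfrac16Y,\\
O_3={}&m(-5\rho+11\rho^2-5\rho^3)-5\rho g+4\rho^2g .
\end{aligned}\tag{15}$$

The operators $Y$ and $\rho g$ are absent from Eq. (10). They are removed by

$$\begin{aligned}
Y/m^2&\simeq m(2\rho^2-\rho^3)-\rho g+\rho^2g,\\
\rho g&\simeq g-m(2\rho-\rho^2)+2\kappa\rho^2(2-\rho)+4(1-\rho)(a_1g^2+a_2g_2).
\end{aligned}$$

The second relation includes the $O(p^4)$ equation of motion, because $\rho g$ already occurs in $\Lambda$. The six-pion couplings then obey

$$\begin{aligned}
&\dot d_1=-\tfrac{10}3l_1-2l_2, &&\dot d_2=6l_1+l_2, &&\dot d_3=-\tfrac83l_1+4l_2,\\
&\dot d_4=\tfrac{22}3l_1+\tfrac92l_2, &&\dot d_5=-\tfrac43(l_1+l_2), &&\dot d_6=-2l_1-2l_2+4l_3,\\
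&\dot d_7=-l_1-\tfrac16l_2-3l_3 .
\end{aligned}\tag{16}$$

Chiral symmetry allows a single power of the quark mass to multiply $g^2$ or $g_2$ only as $\sigma=m(1-\rho)$. Thus $d_4$ and $d_5$ are fixed by the mass dependence of $a_1$ and $a_2$. Comparing Eqs. (5) and (11),

$$d_4=-\tfrac12(r_3-r_4)-2(r_5-r_6),\qquad d_5=-2r_4 . \tag{17}$$

**5.** Inserting Eq. (15) into Eq. (12) already produces some terms of $O(p^8)$. Three further classes of one-loop graphs contribute at this order.

*i) Six-pion tadpoles.* The free contractions are $\langle\pi^a\pi^b\rangle=-m\delta^{ab}$ and $\langle\partial_\mu\pi^a\partial_\nu\pi^b\rangle=-\frac14m^2\eta_{\mu\nu}\delta^{ab}$. Applied to the second line of Eq. (10), they give

$${\cal R}=m^2(e_1g^2+e_2g_2)+e_3m^3\rho g+e_4m^4\rho^2,$$

where

$$\begin{aligned}
&e_1=-12d_1-4d_2-\tfrac34d_3-\tfrac32d_4, &&e_2=-5d_2-\tfrac{27}4d_3-\tfrac32d_5,\\
&e_3=-7d_4-4d_5-5d_6, &&e_4=-3d_6-\tfrac{21}2d_7 .
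\end{aligned}\tag{18}$$

The constants of Eq. (9) are $R_2=2e_1$ and $R_3=e_2$.

*ii) Bubbles.* From here on $m=1$. Let the two external pairs have total momentum $q$ and relative momenta $p$ and $p'$, so that $\delta\equiv t-u=-4p\cdot p'$. The internal momenta are $q/2\pm k$. Define

$$r=2p\cdot k,\quad n=q\cdot k,\quad D=k^2+\tfrac s4-1,\quad \bar x=x-2D,\quad \Pi=\tfrac{s^2}4+r^2-n^2 .$$

A vertex with external indices $a,b$ and internal indices $c,d$ has the form

$$V_s\,\delta^{ab}\delta^{cd}+(V_++V_-)\,\delta^{ac}\delta^{bd}+(V_+-V_-)\,\delta^{ad}\delta^{bc}.$$

The couplings of Eq. (11) contribute to $(V_s,V_+,V_-)$ as follows:

$$\begin{aligned}
&w:\ (s-1,\,-x/2,\,-r), &&A_0:\ (1,\,1,\,0),\\
&A_1:\ (x\bar x,\,\Pi,\,sr), &&A_2:\ (2\Pi,\,x\bar x+\Pi,\,-sr).
\end{aligned}\tag{19}$$

The vertices of $A_3$ and $A_4$ follow from those of $A_1$ and $A_2$. One multiplies $V_s$ by $s$, and $V_+\pm V_-$ by $1-\bar x/2\mp r$.

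A prime will denote $p\to p'$. The bubbles in the three channels contribute to $\dot A$

$$\left\langle\tfrac32V_sV_s'+V_sV_+'+V_+V_s'\right\rangle_{s,\,t-u}+\Big[\left\langle V_+V_+'+V_-V_-'\right\rangle_{t,\,s-u}+(t\leftrightarrow u)\Big]. \tag{20}$$

The subscripts give the values of $(s,\delta)$. The brackets denote the logarithmic part of the loop integral, normalized to $\langle1\rangle=1$. With $\Delta=s^2-10s+30$, Feynman parametrization yields

$$\begin{aligned}
&\langle rr'\rangle=\frac{\delta(s-6)}{12}, &&\langle r^3r'\rangle=\frac{\delta(s-4)\Delta}{80}, &&\langle r^2r'^2\rangle=\frac{[(s-4)^2+2\delta^2]\Delta}{240},\\
&\langle D\rangle=1, &&\langle D^2\rangle=\langle n^2\rangle=\frac s2, &&\langle Dn^2\rangle=\frac{s(s+1)}4,\\
&\langle n^4\rangle=\frac{s^2(s+3)}8, &&\langle Drr'\rangle=-\frac\delta4, &&\langle n^2rr'\rangle=-\frac{s\delta}8 .
\end{aligned}\tag{21}$$

Moments with $r^2$ in place of $rr'$ follow by setting $\delta=s-4$.

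For two $O(p^4)$ vertices, the required combinations are

$$\begin{aligned}
&\langle\bar x\rangle=x-2,\qquad\langle\bar x^2\rangle=x^2-2x+4,\qquad\langle\Pi\rangle=\tfrac13(x^2+2),\qquad\langle\bar x\Pi\rangle=\tfrac x3(x^2+5),\\
&\langle\Pi\Pi'\rangle=\tfrac1{120}\left(13s^4-74s^3+258s^2-320s+240+\delta^2\Delta\right).
\end{aligned}\tag{22}$$

For an $O(p^6)$ vertex joined to an $O(p^2)$ vertex, one also needs

$$\begin{aligned}
A_3:\quad&\langle V_+\rangle=\tfrac1{12}(-3s^3+26s^2-74s+60), &&\langle V_-r'\rangle=\tfrac\delta{120}(-9x^3+32x^2-34x-88),\\
A_4:\quad&\langle V_+\rangle=\tfrac1{12}(-7s^3+66s^2-242s+300), &&\langle V_-r'\rangle=\tfrac\delta{120}(-9x^3+32x^2-74x+192).
\end{aligned}\tag{23}$$

*iii) Tadpoles of $B_1$ and $B_2$.* The part of $\delta_2g_{\mu\nu}$ with no derivative on $\varphi$ contracts to $2g_{\mu\nu}$. This gives $4(b_1B_1+b_2B_2)$, which cancels the field rescaling of these operators in Eq. (12).

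It remains to contract the two factors $\delta_1g_{\mu\nu}$ with the free propagator. Write $\nabla=\partial+\omega$ with $\partial\cdot\omega=0$, and keep the terms linear in $\omega$. Using $(\nabla_\mu u_\nu)^2\simeq(g+\sigma)g-g_2$, the result is

$$-(b_1+\tfrac52b_2)(2g-\rho g+g^2-g_2)-(2b_1+9b_2)\,u^\mu\!\cdot\omega^\lambda\partial_\lambda u_\mu-4b_1\,u^\mu\!\cdot\omega_\mu\partial^\lambda u_\lambda . \tag{24}$$

The first term adds $\frac w2(A_3+5A_4)(S-2x^2+2s)$ to $\dot A$. On shell, the two operators containing $\omega$ equal $x/2$ and $-1$ times the lowest-order vertex $\partial^\mu\pi\cdot\omega_\mu\pi$. They add $\frac12w\delta\,[(4-x)A_3-9xA_4]$ to $\langle V_-V_-'\rangle$. The part of that bracket linear in $A_3$ and $A_4$ then becomes

$$\frac{w\,\delta\,s}{60}\left[A_3(9s^2-86s+240)+A_4(9s^2-86s+40)\right]. \tag{25}$$

We now add all contributions. The quartic monomials are brought to the basis of Eq. (2) with

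$$\begin{aligned}
3s^2S&=s^4+P_7-P_8-2s^3+18sS-24s^2-24S+80s-64,\\
3S^2&=s^4+4P_7+2P_8-20s^3+36sS+48s^2-96S+32s-64 .
\end{aligned}$$

Let $D_0,\dots,D_8$ be the coefficients in $A$ of $1,\ s-m,\ x^2,\ S,\ s^3,\ sS,\ s^4,\ P_7,\ P_8$. They are related to the couplings of Eq. (11) by

$$D_0=A_0+4m^3A_3,\quad D_1=w-12m^2A_3,\quad D_2=A_1-4mA_3,\quad D_{3,4,5}=A_{2,3,4}.$$

We differentiate these relations before setting $m=1$. The resulting flow is given in Table 2.

| | $\dot D_0$ | $\dot D_1$ | $\dot D_2$ | $\dot D_3$ | $\dot D_4$ | $\dot D_5$ | $\dot D_6$ | $\dot D_7$ | $\dot D_8$ |
|---|---|---|---|---|---|---|---|---|---|
| $D_1^2$ | −1/2 | 0 | 1/3 | 1/3 | | | | | |
| $D_1D_0$ | 2 | 5 | | | | | | | |
| $D_1D_2$ | 50/3 | −27 | −17 | 2/3 | 29/12 | 5/12 | | | |
| $D_1D_3$ | 68/3 | −124/3 | −68/3 | 4/3 | 41/12 | 25/12 | | | |
| $D_0^2$ | 11/2 | | | | | | | | |
| $D_0D_2$ | 28 | −10 | 17/3 | 2/3 | | | | | |
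| $D_0D_3$ | 104/3 | 0 | 6 | 8/3 | | | | | |
| $D_2^2$ | −422/9 | 1634/9 | 1463/15 | −34/15 | −934/45 | 8/15 | 98/45 | 1/9 | 4/45 |
| $D_2D_3$ | −3844/45 | 16972/45 | 864/5 | 34/15 | −2071/45 | 49/5 | 46/9 | 41/45 | −8/45 |
| $D_3^2$ | −82/3 | 194 | 908/15 | −229/15 | −121/5 | 343/15 | 12/5 | 11/6 | 1/30 |
| $D_1D_4$ | 198/5 | −274/5 | −251/5 | 34/5 | −11/20 | 99/20 | 3/2 | 1/4 | 3/20 |
| $D_1D_5$ | 188/5 | −502/15 | −533/15 | −128/15 | 127/60 | 557/60 | 1/6 | 7/12 | 3/20 |
| $\xi^4$ | $2e_3+2e_4$ | $-2e_3$ | $2e_1$ | $e_2$ | | | | | |

**Table 2**: *One-loop flow of the $\pi\pi$ amplitude through $O(p^8)$, for $m=1$. Each $\dot D_i$ is the sum of the entries in its column, multiplied by the monomials on the left. Empty entries vanish.*

**6.** To pass from the $D_i$ to the $X_i$ we need the flow of $m$ and $F_\pi$. Equations (12), (15) and (24) give

$$\dot m/m=-\tfrac12D_1+\tfrac52D_0+7D_2+8D_3+14D_4+10D_5 .$$

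For $F_\pi$ we use the published three-loop result (Ref. [10], Appendix C). Its part of maximal weight is

$$\begin{aligned}
F/F_\pi={}&1-\xi(l_4+\tau)+\xi^2\left[c+(7l_1+4l_2-3l_4)\tau-\tfrac14\tau^2\right]\\
&+\xi^3\left[c'+c''\tau+(16l_1+\tfrac{29}2l_2-\tfrac{25}4l_4)\tau^2+\tfrac5{12}\tau^3\right],
\end{aligned}$$

where $c,c',c''$ are combinations of low-energy constants. Differentiating, with $\dot\xi/\xi=\dot m/m-2\dot F_\pi/F_\pi$, one finds

$$\begin{aligned}
\dot\xi/\xi&=-\tfrac52\xi+(28l_1+16l_2+5l_3-4l_4)\xi^2+\dots,\\
\dot F_\pi/F_\pi&=\xi+(-7l_1-4l_2+\tfrac32l_4)\xi^2+f\xi^3+\dots,\\
\dot f&=17l_1-l_2+5l_3+\tfrac74l_4 .
\end{aligned}\tag{26}$$

The weight-2 constant $f$ enters only $\theta_1$. Now substitute $D_i=\xi^{n_i}X_i$ in Table 2, with $n_i=(1,1,2,2,3,3,4,4,4)$. This gives

$$\dot X_i=\Big(2n_i\frac{\dot F_\pi}{F_\pi}-\delta_{i0}\frac{\dot m}m\Big)X_i+\xi^{-n_i}\dot D_i . \tag{27}$$

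Insert Eq. (4) and compare powers of $\xi$, remembering that $\xi$ itself runs. At $O(p^6)$ one obtains

$$\begin{aligned}
&\dot q_0=\tfrac{100}3l_1+\tfrac{68}3l_2+14l_3-2l_4, &&\dot q_1=-68l_1-\tfrac{148}3l_2+10l_3+12l_4,\\
&\dot q_2=-26l_1-\tfrac{68}3l_2+\tfrac43l_4, &&\dot q_3=\tfrac43(l_1+4l_2+l_4),\\
&\dot q_4=\tfrac{29}6l_1+\tfrac{41}{12}l_2, &&\dot q_5=\tfrac56l_1+\tfrac{25}{12}l_2 .
\end{aligned}\tag{28}$$

At $O(p^8)$ one obtains the $\dot\theta_i$, whose initial values are the $\theta_i'$. This proves Eqs. (7)–(9). The additional constants in $\theta_0'$ and $\theta_1'$ are $R_0=2e_3+2e_4$ and $R_1=2f-2e_3$. Two more differentiations, using Eqs. (16), (26) and (28), produce Table 1. The fourth derivative vanishes, so Eq. (6) solves the flow exactly at this order.

The result passes five checks.

*i)* Equation (28) reproduces every coefficient of $k_1,\dots,k_4$ in the two-loop formulae of Refs. [3,4].

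*ii)* The flow of $m$ gives the term $-(60l_1+45l_2+\frac{161}4l_3+\frac12l_4)\,\xi^3\tau^2$ in $M^2/M_\pi^2$, where $M$ is the lowest-order mass. This agrees with the three-loop calculation of Ref. [10], whose result for the mass was not used as input.

*iii)* Invariance under rotations of the tangent frame requires the isovector term (25) to vanish at $s=0$. It does, although the bubbles and tadpoles separately do not.

*iv)* Relative to their lowest-order values, $a_0^0$ and $a_0^2$ receive the corrections

$$\tfrac17\xi^3\,(5\theta_0+7\theta_1+20\theta_2+40\theta_3+192\theta_4+96\theta_5+768\theta_6+512\theta_7)$$

and

$$\xi^3\,(\theta_1-\theta_0-4\theta_2-8\theta_3-256\theta_7).$$

By Table 1, the coefficients of $(\xi\tau)^3$ are $153211/1512$ and $-7103/216$. These are the three-loop leading logarithms of Ref. [9]. Every class of graphs contributes to them.

*v)* The previous check involves $e_1$ and $e_2$ only through their sum. We have therefore evaluated Eq. (13) directly on two homogeneous massless solutions. A great circle gives $(O_1,O_2)=(0,3)\,g^3$. The flat torus in $S^3$, which has $g_2=g^2/2$ and $g_3=g^3/4$, gives $(-1,-\frac12)\,g^3$. Both agree with Eq. (15).

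**7.** We now estimate the effect on Eq. (1), keeping the experimental amplitude fixed. The input is that of Ref. [6]: $F_\pi=92.4$ MeV, $\bar l_3=2.9$ and $\bar l_4=4.4$. At $\mu=770$ MeV we take the resonance estimates [3]

$$10^4\,r_{1,\dots,6}=(-0.6,\ 1.3,\ -1.7,\ -1.0,\ 1.1,\ 0.3),$$

and set $d_1,d_2,d_3$ and the $\theta_i(0)$ to zero. As in Ref. [6], quartic terms generated by absorptive parts with $\ell\ge2$ are neglected on the dispersive side.

In this paragraph a quantity of weight $n$ is quoted in units of $(16\pi^2)^{-n}$, and $\xi$ in units of $16\pi^2$. Then $\tau=3.416$, $\xi=0.01445$ and

$$\begin{aligned}
l_{1,\dots,4}&=(-0.636,\ 0.295,\ 0.129,\ 0.984),\\
q_{0,\dots,5}&=(2.63,\ 0.59,\ -6.75,\ -3.83,\ 2.00,\ 1.50).
\end{aligned}$$

Listing the single, double and triple logarithms in this order,

$$\theta_2=401-835-520\simeq-950,\qquad \theta_3=-139+237-3\simeq95 . \tag{29}$$

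The previously known triple logarithm thus accounts for about half of $\theta_2$. In $\theta_3$, which controls $l_2$, it is negligible and has the opposite sign to the sum.

At two loops, $X_2$ and $X_3$ do not depend on $r_5$ or $r_6$. Linearizing the complete two-loop formulae of Ref. [4], the condition that $X_2$ and $X_3$ stay fixed reads

$$1.10\,\delta l_1-0.94\,\delta l_2=-\xi^2\theta_2,\qquad 0.10\,\delta l_1+1.33\,\delta l_2=-\xi^2\theta_3 .$$

Since $\delta\bar l_1=6\,\delta l_1$ and $\delta\bar l_2=3\,\delta l_2$, the solution is

$$\delta\bar l_1\simeq+0.95,\qquad\delta\bar l_2\simeq-0.08 . \tag{30}$$

The central values become $\bar l_1\simeq0.5$ and $\bar l_2\simeq4.2$. In ordinary units, $l_2^r(M_\rho)\simeq1.7\times10^{-3}$.

The accuracy of Eq. (30) can only be estimated. Changing $\tau$ by one unit in Eq. (6), as a rough measure of the omitted terms, moves $\delta\bar l_1$ between $0.3$ and $2.0$, and $\delta\bar l_2$ between $-0.02$ and $-0.17$. Giving each of $d_1,d_2,d_3$ the uncertainty $\pm2\times10^{-4}$, adopted in Ref. [4] for the $r_i$, adds $\pm0.5$ and $\pm0.06$ respectively.

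For the two parameters that govern the $S$-wave scattering lengths, Eq. (27) gives

$$\theta_0=-386+257+578+\tau R_0,\qquad\theta_1=1598-1837-105+\tau R_1 .$$

They change the polynomial contribution to $a_0^0$ in the low-energy theorem of Ref. [6] by $6.8\times10^{-8}\,(5\theta_0+7\theta_1)$. None of the six calculated terms reaches $10^{-3}$. To saturate the error of the prediction $a_0^0=0.220\pm0.005$ [6], one would need $|5R_0+7R_1|\simeq2\times10^4$. In the same units the $|r_i|$ are below 5.

**8.** Equations (6)–(9) and Tables 1 and 2 determine the part of maximal weight of the $O(p^8)$ $\pi\pi$ amplitude, for massive pions and arbitrary low-energy constants. They do not amount to a full three-loop calculation. Terms such as $L^2/16\pi^2$ and $l_iL/16\pi^2$ require the two-loop flow and remain unknown. For this reason we do not claim smaller errors than those of Eq. (1).

Within this approximation the two constants behave differently. Successive orders give $\bar l_2=5.4,\ 4.3,\ 4.2$, so the large two-loop shift emphasized in Ref. [4] is neither repeated nor reversed. In particular, the new logarithms do not move $\bar l_2$ towards the value $6.1$ from the early $K_{l4}$ analysis discussed there, which has since been extended to two loops [14]. For $\bar l_1$ the sequence is $-1.8,\ -0.4,\ +0.5$. It converges slowly and suggests that the error $\pm0.6$ is too small.

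The dependence on the symmetry-breaking constants also grows. Ref. [8] finds $\bar l_2=4.35$ or $3.90$ for two different resonance estimates of the $r_i$. By Eqs. (5), (8) and (9), with the other constants fixed, the three-loop logarithm multiplies the coefficient of $r_4$ in $\lambda_2$ by $1+\frac{23}3\xi\tau\simeq1.4$. Lattice data at $M_\pi=200$–$250$ MeV have been proposed to constrain the $r_i$ [8]. The terms derived here should be included in such an analysis.
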